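\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Td}{\mathcal{T}_1}
\newcommand{\Tc}{\mathcal{T}_c}
\newcommand{\bk}{\bar\kappa}
\newcommand{\trho}{\tilde\rho}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\title{Talagrand inequalities for Markov chains\\ with positive Ricci curvature}
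\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ollivier proved that the invariant distribution of a positively curved
Markov chain has Gaussian-then-exponential concentration. Under the same
hypotheses, we show that for reversible chains it satisfies a Talagrand
transportation inequality, so that concentration is dimension-free. The
cost is quadratic-then-linear as soon as the distance exceeds a fixed
multiple of the step size, and its constants are asymptotically optimal
at large distances.

Without reversibility no such inequality holds, for any non-zero cost
depending only on the parameters of Ollivier's theorem. If the local
variance is bounded there is one again, and the best cost at distances $r$
below the deviation scale $D$ is exponentially small in $D^2/r^2$.
\end{abstract}

\section*{Introduction}

On a Riemannian manifold, a positive lower bound on Ricci curvature gives
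three properties, each stronger than the next: a logarithmic Sobolev
inequality, Talagrand's quadratic transportation
inequality~\cite{Tal96,OV00}, and Gaussian concentration of Lipschitz
functions. The middle one is exactly what is needed for Gaussian
concentration to hold in all powers of the space, with the $\ell^2$
distance and the same constant~\cite{Goz09}.

Ollivier~\cite{Oll09} defined the Ricci curvature of a Markov chain as its
contraction rate in the $L^1$ transportation distance, and extended the
third property to this setting. His concentration theorem (Theorem~32
in~\cite{Oll09}) assumes positive curvature, bounded steps and a Lipschitz
bound on the local variance. The first property does not extend: the
modified logarithmic Sobolev constant can be much smaller than the
curvature~\cite{Mun23}. The inequality of this type in~\cite{Oll09} uses a
non-local gradient, whose range depends on an additional ``unstability''
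parameter.

Here we treat the middle property. Problem~J in~\cite{Oll10} asks for a
functional inequality behind the concentration theorem, and records a
suggestion of Villani to use a Talagrand inequality with a
quadratic-then-linear cost. We prove such an inequality for reversible
chains, the cost being set to zero at the scale of one step, as it must be
on a discrete space. We show that it is false in general, and we find what
remains true for non-reversible chains of bounded local variance. On the
way we give the concentration theorem an optimal exponent and extend it to
neighborhoods of arbitrarily small sets.

\paragraph{Related work.}
The inequalities we know of under positive Ricci curvature alone bound the
$L^1$ transportation distance. This is the case in
Djellout--Guillin--Wu~\cite{DGW04} and Eldan--Lee--Lehec~\cite{ELL17}, and
for the transport-information inequality of Fathi--Shu~\cite{FS18}. It is
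also the case, in dual form, for the deviation bounds of
Joulin~\cite{Jou09} and Joulin--Ollivier~\cite{JO10}. Quadratic costs have
been reached from other assumptions: contraction in the $L^2$
transportation distance~\cite{DGW04}, possibly up to an additive
error~\cite{Ped26}; an exponential curvature-dimension condition, for a
weak cost~\cite{FS18}; and convexity of entropy on particular graphs, where
Samson~\cite{Sam22} also uses costs that vanish between neighbors.
M\"unch~\cite{Mun23} derives isoperimetric inequalities from concentration
on non-negatively curved graphs, with constants that involve the smallest
transition probability.

Several of our tools come from earlier work. The iteration in
Theorem~\ref{thm:tail} is Ollivier's, combined with Bennett's
lemma~\cite{Ben62}. Covariance bounds like Proposition~\ref{prop:cov} are
used in~\cite{GLWW09,FS18}. Lemma~\ref{lem:small} is, in the reversible
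case, a discrete version of the Hamilton--Jacobi method of
Bobkov--Gentil--Ledoux~\cite{BGL01}. The division of the main proof into a
Poincar\'e inequality and a condition on ratios of tails is modeled on
Gozlan's characterization of transportation inequalities on the
line~\cite{Goz12}. The counterexamples are built on Moran's
model~\cite{Mor58}.

\paragraph{Notation.}
We write $d_B=d(\cdot,B)$ for the distance to a set $B$, and $B(y,r)$ for
closed balls. Integrals, variances and medians refer to the invariant
distribution $\nu$ unless another measure is indicated. If $0$ is a median
of $h$, the Cauchy--Schwarz inequality gives $(\int h)^2\leq\frac12\int
h^2$, that is,
\begin{equation}\label{eq:median}
\Big(\int h\Big)^2\leq\Var h,\qquad \int h^2\leq 2\Var h .
\end{equation}

\section{Definitions and statements}

\subsection{Curvature, variance and costs}

Let $(X,d)$ be a Polish space and $(m_x)_{x\in X}$ a Markov kernel with
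finite first moments, which we call a random walk. Set $Mf(x)=\int f\dd
m_x$. Throughout, the walk has \emph{Ricci curvature at least}
$\kappa\in(0,1]$: for all $x,y$,
\[
\Td(m_x,m_y)\leq(1-\kappa)\,d(x,y),
\]
where $\Td$ is the $L^1$ transportation distance. Put
$\bk=\kappa(2-\kappa)=1-(1-\kappa)^2$.

\begin{defi}[Parameters]\label{def:param}
Let $v(x)$ be the supremum of $\Var_{m_x}f$ over $1$-Lipschitz functions
$f$. The walk has \emph{parameters} $D>0$, $C\geq0$, $s>0$ if
$\diam\Supp m_x\leq s$ for all $x$, and if there is a $C$-Lipschitz
function $\rho$ with
\[
v\leq\bk\rho,\qquad \int\rho\dd\nu=D^2 .
\]
We set $L=D+C+s$.
\end{defi}

We assume from now on that the walk has parameters $D,C,s$. These are the
hypotheses of Ollivier's theorem. In his notation $v(x)=\sigma(x)^2/n_x$,
and one can take $s=2\sigma_\infty$ and $\rho(x)=D_x^2/(2-\kappa)$. All
three parameters scale like lengths. The case $C=0$ is that of a uniform
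bound $v\leq\bk D^2$.

We use three results of~\cite{Oll09} (Proposition~28, Corollaries~21
and~30). The operator $M$ multiplies Lipschitz constants by at most
$1-\kappa$. There is a unique invariant distribution $\nu$ with finite first
moment, and the law of the walk started at any point tends to $\nu$ in the
distance $\Td$. Finally, if $\nu$ is reversible then for $h\in L^2(\nu)$
\begin{equation}\label{eq:gap}
\Var h\leq\frac1{\bk}\int\Var_{m_x}h\dd\nu(x).
\end{equation}

\begin{defi}[Rate function]
Let $q(\lambda)=\lambda\e^{s\lambda}$. Define $I:[0,\infty)\to[0,\infty)$ by
\[
I(0)=0,\qquad q(I'(t))=\frac{t}{D^2+Ct}.
\]
\end{defi}

This function covers the Gaussian, gamma and Poisson regimes. It is
equivalent to $r^2/2D^2$ when $r\ll D^2/(C+s)$. As $s\to0$ it tends to
$r/C-(D^2/C^2)\ln(1+Cr/D^2)$. For $C=0$ it grows like $(r/s)\ln r$.

\begin{defi}[Talagrand inequality]
A \emph{cost} is a continuous non-decreasing function $c$ on $[0,\infty)$
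with $c(0)=0$. Let $\Tc(\mu,\nu)$ be the infimum of $\int
c(d(x,y))\dd\xi(x,y)$ over couplings $\xi$ of $\mu$ and $\nu$. We say that
$\nu$ satisfies the \emph{Talagrand inequality with cost $c$} if
\[
\Tc(\mu,\nu)\leq H(\mu|\nu)
\]
for every probability measure $\mu$, where $H(\mu|\nu)=\int\ln
\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$ is the relative entropy
($+\infty$ if $\mu$ has no density).
\end{defi}

\subsection{Examples}

\begin{ex}[Graphs]\label{ex:graph}
Suppose that $d$ is the distance of a connected graph and that the walk
moves along edges or stays put. Then $v\leq1$, so we can take $s=2$, $C=0$
and $D^2=1/\kappa$. The diameter is at most $2/\kappa$ (Proposition~23
in~\cite{Oll09}). For the lazy walk on the cube $\{0,1\}^N$ one has
$\kappa=1/N$ and $v\leq1/2$. This allows $D^2\sim N/4$, the variance of the
sum of the coordinates.
\end{ex}

\begin{ex}[Gamma distributions]\label{ex:gamma}
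Fix $\alpha,\delta>0$. On $\{0,\dots,N\}$, move from $k<N$ to $k+1$ with
probability $\tau(k+\alpha)$, and from $k$ to $k-1$ with probability
$\tau(1+\delta)k$. Take $\tau$ so small that the walk stays put with
probability at least $1/2$. The walk is reversible and stochastically
monotone. So $\Td(m_k,m_{k+1})$ is a difference of means, and we can take
$\kappa=\tau\delta$. Moreover $v(k)\leq\tau((2+\delta)k+\alpha)$, and $\nu$
is a truncated negative binomial law. Place the state $k$ at $x=\delta
k\in\mathbb R$, let $N\to\infty$, and then let $\delta\to0$. The limits are
as follows.
\begin{center}
\begin{tabular}{|ll|}\hline
Invariant distribution & $x^{\alpha-1}\e^{-x}\dd x/\Gamma(\alpha)$\\
Variance bound & $\rho(x)=x$\\
Parameters & $D^2=\alpha$, \ $C=1$, \ $s=0$\\
Rate function & $I(r)=r-\alpha\ln(1+r/\alpha)$\\\hline
\end{tabular}
\end{center}
\end{ex}

\subsection{Overview of the results}

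\paragraph{Concentration.}
With no further assumption, a $1$-Lipschitz function exceeds its mean by
$r$ with probability at most $\e^{-I(r)}$ (Theorem~\ref{thm:tail}). If the
walk is reversible, or if $C=0$, then for every set $B$ of measure at least
$1/2$ and $r\gg L$,
\[
\nu(d_B>r)\leq\nu(X\setminus B)\,\e^{-(1-o(1))I(r)}
\]
(Theorem~\ref{thm:rel}). The new feature is the factor $\nu(X\setminus B)$,
which can be arbitrarily small.

\paragraph{Talagrand inequality.}
Theorem~\ref{thm:tail} says that $I(\int d\dd\xi)\leq H(\mu|\nu)$ for some
coupling $\xi$. Our main result, Theorem~\ref{thm:main}, moves the function
$I$ inside the integral, after modifying it at distances below a multiple
of $L$. Section~\ref{sec:nonrev} shows that its hypotheses are needed.
Together they give the best cost that depends only on the parameters:
\begin{center}
\begin{tabular}{|l|cc|}\hline
Class of walks & $s\ll r\ll L$ & $r\gg L$\\\hline
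Reversible & $\Theta(r^2/L^2)$ & $(1-o(1))\,I(r)$\\
$C=0$ & $\exp(-\Theta(D^2/r^2))$ & $(1-o(1))\,I(r)$\\
General & $0$ & $0$\\\hline
\end{tabular}
\end{center}
Here $\Theta$ hides universal constants, which we have not optimized. The
leading constant in the last column is optimal in the Gaussian and gamma
regimes, and the last row refers to one fixed choice of $D,C,s$. We obtain
as corollaries dimension-free concentration, and a logarithmic Sobolev
inequality that does not involve unstability.

\section{Elementary properties}

\subsection{The rate function}

\begin{lem}\label{lem:I}
The function $I'$ is increasing and concave, and $I'(t)\geq1/L$ for $t\geq
L$. For $r,r'\geq0$ and $0<\theta<1$ we have
\begin{gather*}
I(r)\geq\frac{r^2}{2D^2+2(C+s)r},\qquad I(r)\geq\frac rL-1,\qquad
I(\theta r)\geq\theta^2I(r),\\
I(r)+I(r')\leq I(r+r')\leq\frac{I(r)}{1-\theta}+\frac{I(r')}{\theta}.
\end{gather*}
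\end{lem}

\begin{proof}
Both $q^{-1}$ and $t\mapsto t/(D^2+Ct)$ are increasing and concave, so $I'$
is too. Since $q(\lambda)\leq\lambda/(1-s\lambda)$ for $s\lambda<1$, we have
$I'(t)\geq t/(D^2+(C+s)t)$. This gives $I'(L)\geq1/L$ and the first two
inequalities. The third follows from $I'(\theta t)\geq\theta I'(t)$. Since
$I$ is convex and vanishes at $0$, it is superadditive. Convexity also gives
$I(r+r')\leq(1-\theta)I(r/(1-\theta))+\theta I(r'/\theta)$, and we conclude
with the third inequality.
\end{proof}

Let $\Lambda$ be the Legendre transform of $I$, on the set of
$\lambda\geq0$ with $Cq(\lambda)<1$. There $\Lambda'$ is the inverse
function of $I'$, so that
\begin{equation}\label{eq:Lambda}
\Lambda(0)=0,\qquad\Lambda'=q\,(D^2+C\Lambda'),\qquad\Lambda''(0)=D^2 .
\end{equation}

\subsection{The dual form}

Call a pair $(g,f)$ of bounded Borel functions \emph{admissible} for $c$ if
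$g(x)-f(y)\leq c(d(x,y))$ for all $x,y$. In particular $g\leq f$. The
Talagrand inequality with cost $c$ implies
\begin{equation}\label{eq:dual}
\ln\int\e^g\leq\int f
\end{equation}
for all admissible pairs, as one sees by taking $\mu$ proportional to
$\e^g\nu$. Conversely, it holds as soon as~\eqref{eq:dual} holds for
continuous admissible pairs. Indeed, $\Tc(\mu,\nu)$ is the supremum of $\int
g\dd\mu-\int f\dd\nu$ over such pairs (Theorem~5.10 in~\cite{Vil09}), and
$\int g\dd\mu\leq H(\mu|\nu)+\ln\int\e^g\dd\nu$.

\begin{lem}[Gaps]\label{lem:gaps}
Suppose that $\nu$ satisfies the Talagrand inequality with cost $c$. Let
$A\subset A'$ be Borel sets with $0<\nu(A)\leq1/2$ and $d(A,X\setminus
A')\geq r$. Then
\[
\min(c(r),1)\leq 8\,\nu(A'\setminus A)/\nu(A).
\]
\end{lem}

\begin{proof}
Put $t=\min(c(r),1)$ and $p=\nu(A)$. The pair $(t\one_A,t\one_{A'})$ is
admissible, so $\ln(1-p+p\e^t)\leq t\nu(A')$. As a function of $t\in[0,1]$,
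the left side has second derivative $p_t(1-p_t)$, where
$p_t=p\e^t/(1-p+p\e^t)\in[p,3/4]$. So it is at least $tp+t^2p/8$.
\end{proof}

Taking $A'=A$ shows that on a graph the cost must vanish at distance $1$.

\section{Concentration results}

\subsection{Deviation from the mean}

\begin{thm}\label{thm:tail}
Let $f$ be $1$-Lipschitz. If $\lambda\geq0$ and $Cq(\lambda)<1$, then
\[
\ln\int\e^{\lambda f}\leq\lambda\int f+\Lambda(\lambda).
\]
In particular $\Var f\leq D^2$, and $\nu(f\geq\int f+r)\leq\e^{-I(r)}$ for
all $r\geq0$.
\end{thm}

In the Gaussian regime, the exponent is $3(2-\kappa)$ times that of
Ollivier's theorem. In the limit of Example~\ref{ex:gamma} we have
$\Lambda(\lambda)=-\alpha\lambda-\alpha\ln(1-\lambda)$, and the first
inequality is an equality for $f(x)=x$.

\begin{proof}
Set $\psi(\lambda)=(\e^{s\lambda}-1-s\lambda)/s^2$, and note that
$\psi'\leq q$. Since $(\e^z-1-z)/z^2$ is increasing, a centered random
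variable $Y\leq s$ satisfies Bennett's bound
\begin{equation}\label{eq:bennett}
\E\,\e^{\lambda Y}\leq\exp(\psi(\lambda)\Var Y).
\end{equation}

Let $h$ be $\lambda$-Lipschitz. Put $\lambda^-=(1-\kappa)\lambda$ and
$Q=\int_{\lambda^-}^\lambda q$. Since
$\int_0^{\lambda^-}q\leq(1-\kappa)^2\int_0^\lambda q$, we have
$Q\geq\bk\psi(\lambda)$. So~\eqref{eq:bennett} gives $M\e^h\leq\e^{h_1}$
with $h_1=Mh+Q\rho$. The function $h_1$ has mean $\int h+D^2Q$, and is
Lipschitz with constant
\[
\lambda_1=\lambda^-+CQ\leq\lambda-\kappa\lambda(1-Cq(\lambda)).
\]
For $u\in[\lambda^-,\lambda]$ put $z(u)=\lambda^-+C\int_{\lambda^-}^uq$.
Then $z(u)\leq u$, and by~\eqref{eq:Lambda}
\begin{align*}
\Lambda(\lambda)-\Lambda(\lambda^-)
&=D^2Q+\int_{\lambda^-}^\lambda\Lambda'(u)z'(u)\dd u\\
&\geq D^2Q+\int_{\lambda^-}^\lambda\Lambda'(z(u))z'(u)\dd u
=D^2Q+\Lambda(\lambda_1)-\Lambda(\lambda^-).
\end{align*}
Thus $\int h_1+\Lambda(\lambda_1)\leq\int h+\Lambda(\lambda)$.

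Iterating from $h=\lambda f$, we get $M^n\e^h\leq\e^{h_n}$, where $\int
h_n\leq\int h+\Lambda(\lambda)$ and the Lipschitz constant of $h_n$ tends to
$0$. So $\limsup h_n(x)\leq\int h+\Lambda(\lambda)$ for each $x$. By weak
convergence to $\nu$ we have $\int\e^h\leq\liminf M^n\e^h(x)$, which proves
the first claim. Letting $\lambda\to0$ gives the variance bound, and
Markov's inequality with $\lambda=I'(r)$ gives the tail bound.
\end{proof}

\subsection{Covariance inequalities for reversible walks}

A Borel function $W\geq0$ is a \emph{slope bound} for $h$ if, for every
$y$, the restriction of $h$ to $B(y,s)$ is $W(y)$-Lipschitz. Put
$\trho=M\rho$. This function is non-negative and $C$-Lipschitz, with mean
$D^2$.

\begin{prop}\label{prop:cov}
Suppose that $\nu$ is reversible. Let $h$ be bounded with slope bound $W$,
and let $f$ be $1$-Lipschitz. Then
\[
\Var h\leq\int\trho\,W^2,\qquad\Cov(f,h)\leq\int\trho\,W .
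\]
\end{prop}

\begin{proof}
If $y\in\Supp m_x$ then $\Supp m_x\subset B(y,s)$. A Lipschitz function on a
subset extends to $X$ with the same constant, so
$\Var_{m_x}h\leq\bk\rho(x)W(y)^2$. Average over $y$ and use~\eqref{eq:gap}.
This gives $\Var h\leq\int\rho\,M(W^2)$, which equals $\int\trho\,W^2$ by
reversibility.

Next let $F=\sum_{t\geq0}M^{2t}(f-\int f)$. The series converges pointwise,
and in $L^2$ by Theorem~\ref{thm:tail}. Its sum is $1/\bk$-Lipschitz and
$F-M^2F=f-\int f$. As $M$ is self-adjoint,
\[
\Cov(f,h)=\int Fh-\int MF\,Mh=\int\Cov_{m_x}(F,h)\dd\nu(x).
\]
By Cauchy--Schwarz, $\Cov_{m_x}(F,h)\leq\rho(x)W(y)$ for all $y\in\Supp
m_x$. We conclude as before.
\end{proof}

The weight $\trho$ may be unbounded. However, it is itself Lipschitz, so the
second inequality applies to it. This lets us remove it from the first.

\begin{prop}\label{prop:poincare}
Suppose that $\nu$ is reversible. If $h$ is bounded with slope bound $W$,
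then $\Var h\leq4000\,L^2\int W^2$.
\end{prop}

\begin{proof}
Rescale so that $L=1$, and put $w=\trho+16$. Suppose first that $h\geq0$
and $\nu(h=0)\geq1/2$. On $B(y,s)$ we have $w\geq w(y)/2$ and $h\leq
h(y)+W(y)$. So $h/\sqrt w$ and $h^2/w$ have the respective slope bounds
\[
\sqrt{\frac2w}\Big(W+\frac{h+W}w\Big)\qquad\text{and}\qquad
\frac{4(h+W)W}w+\frac{4(h+W)^2}{w^2}.
\]
By~\eqref{eq:median} and the first inequality of
Proposition~\ref{prop:cov},
\[
\int\frac{h^2}w\leq4\int\Big(\frac32W+\frac hw\Big)^2
\leq18\int W^2+\frac12\int\frac{h^2}w ,
\]
so $\int h^2/w\leq36\int W^2$. Now apply the second inequality to
$\Cov(w,h^2/w)$. Since $\int w\leq17$, we get
\begin{align*}
\int h^2&\leq17\int\frac{h^2}w+\int\Big(4(h+W)W+\frac{4(h+W)^2}w\Big)\\
&\leq25\int\frac{h^2}w+\frac12\int h^2+13\int W^2 .
\end{align*}
Hence $\int h^2\leq2000\int W^2$. For general $h$, subtract a median and
apply this to the positive and negative parts.
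\end{proof}

\subsection{Neighborhoods of small sets}

The next theorem is isoperimetric in nature: a set that reaches far from its
complement has only a small fraction of its mass at that depth, however
small the set is.

\begin{thm}\label{thm:rel}
For every $\eps\in(0,1)$ there is a constant $K$, depending only on $\eps$,
with the following property. Suppose that $\nu$ is reversible or that
$C=0$. Then for every Borel set $B$ with $\nu(B)\geq1/2$ and every $r\geq
KL$,
\[
\nu(d_B>r)\leq\nu(X\setminus B)\,\e^{-(1-\eps)I(r)}.
\]
\end{thm}

In both cases we put $f=d_B$ and $G(t)=\nu(f>t)$. Then
$G(0)\leq\nu(X\setminus B)$, and $\int f\leq D$ by~\eqref{eq:median} and
Theorem~\ref{thm:tail}.

\begin{proof}[Proof when $C=0$]
Let $X_0,\dots,X_n$ be the stationary walk. Then $N_j=M^{n-j}f(X_j)$ is a
non-negative martingale ending at $f(X_n)$. Its $j$-th increment is at most
$s$, and has conditional variance at most $(1-\kappa)^{2(n-j)}\bk D^2$.
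These bounds add up to at most $D^2$. By~\eqref{eq:bennett} and the
inequality $D^2\psi\leq\Lambda$, the conditional probability of
$N_n-N_j\geq t$ given $X_0,\dots,X_j$ is at most $\e^{-I(t)}$.

Let $\tau$ be the first index with $N_\tau>L$. By Doob's inequality, it
exists with probability at most $L^{-1}\int f$. If $\tau\geq1$ then
$N_\tau\leq2L$. The probability that $\tau=0$ tends to $0$ as $n\to\infty$,
because $M^nf\to\int f<L$. Conditioning on $\tau$ and letting $n\to\infty$,
we get
\[
G(2L+t)\leq\frac{\int f}{L}\,\e^{-I(t)}\qquad(t\geq0).
\]
Integrate this over $t\geq2L$, using $I(t)\geq t/L-1$. We find $\int
f\leq4LG(0)+\e^{-1}\int f$, so $\int f\leq7LG(0)$. Therefore, for $r>2L$,
\[
G(r)\leq7G(0)\,\e^{-I(r-2L)}\leq7G(0)\,\e^{-(1-2L/r)^2I(r)}.
\]
This gives the result, since $I(r)\geq K-1$ for $r\geq KL$.
\end{proof}

\begin{proof}[Proof in the reversible case]
Put $\eta=\eps/20$ and $T=2L/\eta^2$. Fix $t\geq T$, and set
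\[
R=D^2+Ct,\qquad\delta=\eta R,\qquad w=\trho+\delta,\qquad
\lambda=\frac{t}{R+2\delta}.
\]
We apply Proposition~\ref{prop:cov} to a mixture of $f$ and $\trho$, chosen
so that the weight cancels. The function
\[
k=\frac{(D^2+2\delta)f+t\trho}{R+2\delta}
\]
is $1$-Lipschitz. We have $D(D^2+2\delta)\leq D(1/\eta+2)\delta\leq
t\delta$. So on the set $\{f>t\}$,
\begin{equation}\label{eq:k}
k-\int k\geq\frac{(D^2+2\delta)(t-D)+t(\trho-D^2)}{R+2\delta}\geq\lambda w .
\end{equation}

Let $\beta=(1-8\eta)I'(t)$, so that $\beta\geq1/(2L)$. For $N>t$ put
$f_N=\min(f,N)$ and
\[
h=(\e^{\beta(f_N-t)}-1)_+,\qquad U=\e^{\beta(f_N-t)}\one_{f>t-s}.
\]
On $B(y,s)$, the function $h$ is at most $\e^{\beta s}U(y)$ and is
$q(\beta)U(y)$-Lipschitz. Since $\delta\geq\eta Ct$, we have
$Cs\leq\eta\delta$, so $w\geq(1-\eta)w(y)$ on this ball. Also
$C/w\leq1/(\eta t)\leq\eta\beta$. Hence $h/w$ has the slope bound
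\[
W=\frac{1+\eta}{(1-\eta)^2}\,\frac{q(\beta)U}{w}.
\]
Now $q(\beta)\leq(1-8\eta)t/R=(1-8\eta)(1+2\eta)\lambda$, and
$(1-8\eta)(1+2\eta)(1+\eta)\leq(1-\eta)^3$. So $wW\leq(1-\eta)\lambda U$.
By~\eqref{eq:k} and Proposition~\ref{prop:cov},
\[
\lambda\int h\leq\Cov(k,h/w)\leq(1-\eta)\lambda\int U
\leq(1-\eta)\lambda\Big(\int h+G(t-s)\Big).
\]
Thus $\int h\leq G(t-s)/\eta$. Taking $N>t+u$, we conclude that
\[
G(t+u)\leq\frac2\eta\,\e^{-\beta u}\,G(t-s)\qquad(u\geq0).
\]

Apply this with $t=jT+s$ and $u=T-s\geq(1-\eta)T$, where $j\geq1$. Since
$\ln(2/\eta)\leq\eta T/L\leq\eta TI'(jT)$, we obtain
\[
G((j+1)T)\leq G(jT)\,\e^{-(1-10\eta)TI'(jT)}.
\]
Moreover $TI'(jT)\geq I(jT)-I((j-1)T)$. Multiplying these inequalities for
$1\leq j<\lfloor r/T\rfloor$ gives $G(r)\leq G(0)\,\e^{-(1-10\eta)I(r-2T)}$.
If $r\geq T/\eta$ then $I(r-2T)\geq(1-4\eta)I(r)$ by Lemma~\ref{lem:I}, and
the result follows.
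\end{proof}

At distances smaller than $L$, reversible walks are covered by
Proposition~\ref{prop:poincare}. For the other case we use the following
much weaker estimate. Section~\ref{sec:nonrev} shows that its form is the
right one.

\begin{prop}\label{prop:short}
Suppose that $C=0$, and put $\gamma(r)=\frac12\e^{-32D^2/r^2}$. For every
Borel set $A$ and every $r\geq8s$,
\[
\nu(d_A<r)\geq\nu(A)+\gamma(r)\min(\nu(A),1-\nu(A)).
\]
\end{prop}

\begin{proof}
Let $\phi$ be the $C^1$ function on $[0,r]$ that equals $\min(u,r-u)$
outside $[r/4,3r/4]$ and has second derivative $-4/r$ on that interval. It
satisfies $\frac12\min(u,r-u)\leq\phi(u)\leq r/2$. Let $h:X\to[0,r]$ be
$k$-Lipschitz, with $k\leq1$. We claim that
\[
M(\phi\circ h)\geq\phi(Mh)\exp(-32\bk k^2D^2/r^2).
\]
If $Mh(x)$ is within $r/8$ of $0$ or $r$, then $\phi$ is affine on the range
of $h$ on $\Supp m_x$, and the claim is clear. Otherwise $\phi(Mh(x))\geq
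r/8$, and Taylor's formula gives
\[
M(\phi\circ h)(x)\geq\phi(Mh(x))-\frac2r\Var_{m_x}h\geq(1-z)\,\phi(Mh(x)),
\]
where $z=16\Var_{m_x}h/r^2\leq4s^2/r^2\leq1/16$. The claim follows from
$1-z\geq\e^{-2z}$.

Integrate the claim, and apply it in turn to $h,Mh,M^2h,\dots$ In the limit
we get $\int\phi\circ h\geq2\gamma(r)\,\phi(\int h)$. Take $h=\min(d_A,r)$,
and put $p=\nu(d_A<r)-\nu(A)$ and $b=\min(\nu(A),1-\nu(A))$. Then
$\int\phi\circ h\leq pr/2$ and $\phi(\int h)\geq(b-p)r/2$. So
$p\geq2\gamma(r)(b-p)\geq2\gamma(r)b-p$.
\end{proof}

\section{Talagrand inequality}

\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $K$, depending only on $\eps$,
with the following property. Let a random walk have positive Ricci curvature
and parameters $D,C,s$. Then $\nu$ satisfies the Talagrand inequality with
cost
\[
c(r)=c_0(r)+(1-\eps)\,I\big((r-KL)_+\big)
\]
in each of the following two cases.
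\begin{itemize}
\item[(i)] The walk is reversible, and
$\displaystyle c_0(r)=\frac1K\min\Big(1,\frac{(r-Ks)_+^2}{L^2}\Big)$.
\item[(ii)] $C=0$, and
$\displaystyle c_0(r)=\frac1K\exp\Big(-\frac{KL^2}{(r-Ks)_+^2}\Big)$, which
is read as $0$ for $r\leq Ks$.
\end{itemize}
\end{thm}

\begin{rem}[Quadratic-then-linear form]\label{rem:ql}
Take $\eps=1/2$ in case (i). For $2Ks\leq r\leq2KL$ we have $c_0(r)\geq
r^2/(4K^3L^2)$, and for $r\geq2KL$ we have $c(r)\geq I(r/2)/2$. By
Lemma~\ref{lem:I}, there is thus a universal constant $K'$ such that
\[
c(r)\geq\frac1{K'}\min\Big(\frac{r^2}{L^2},\frac r{C+s}\Big)
\qquad\text{for } r\geq K's .
\]
\end{rem}

We give two consequences, both by standard arguments. The first is
dimension-free concentration. The second is a logarithmic Sobolev inequality
in the inf-convolution form of~\cite{GRS11}.

\begin{cor}
Let $c$ be as in Theorem~\ref{thm:main}. For every $n\geq1$, every Borel set
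$A\subset X^n$ and every $t>0$,
\[
\nu^{\otimes n}\Big(\Big\{x:\inf_{y\in A}\sum_{i=1}^nc(d(x_i,y_i))\geq
t\Big\}\Big)\leq\e^{-t\,\nu^{\otimes n}(A)}.
\]
Moreover, let $f$ be bounded and Borel, and put
$f_c(x)=\inf_y\{f(y)+\frac12c(d(x,y))\}$. Then
\[
\Ent_\nu\e^f\leq2\int(f-f_c)\,\e^f\dd\nu .
\]
\end{cor}

\begin{proof}
Talagrand inequalities tensorize: $\nu^{\otimes n}$ satisfies the inequality
for the cost $\sum_ic(d(x_i,y_i))$, see~\cite{GL10}. Apply~\eqref{eq:dual}
on $X^n$ to the pair $(t\one_E,t\one_{X^n\setminus A})$, where $E$ is the
event in the statement. This gives the first claim.

For the second, assume that $\int\e^f=1$ and put $\mu=\e^f\nu$. Then $\int
f\dd\nu\leq0$, so
\[
\int f_c\dd\mu\leq\int f\dd\nu+\tfrac12\Tc(\mu,\nu)\leq\tfrac12H(\mu|\nu).
\]
Subtract this from $\int f\dd\mu=H(\mu|\nu)$.
\end{proof}

\paragraph{Examples.}
Consider a reversible walk on a graph, as in Example~\ref{ex:graph}. Since
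all distances are at most $2/\kappa$, Remark~\ref{rem:ql} gives a universal
constant $K$ such that
\[
\inf_\xi\int(d(x,y)-K)_+^2\dd\xi(x,y)\leq\frac K\kappa\,H(\mu|\nu).
\]
The inequality of~\cite{DGW04,ELL17} bounds the squared mean displacement by
a multiple of $H(\mu|\nu)/\kappa$. Here the mean squared displacement is
bounded, apart from $K$ free steps. The constant does not depend on the
degrees or on the transition probabilities.

Next consider the limit in Example~\ref{ex:gamma}, to which our inequalities
pass by weak convergence. Let $\alpha\to\infty$ with $r$ proportional to
$\alpha$, so that $L=o(r)$. By Cram\'er's theorem, the event
$\{x>\alpha+r\}$ has measure $\e^{-(1+o(1))I(r)}$. So $1-\eps$ cannot be
replaced with $1+\eps$ in Theorem~\ref{thm:rel}. Let $\mu$ be $\nu$
conditioned on this event. Then any coupling moves mass $1-o(1)$ over a
distance $(1-o(1))r$, so the same is true in Theorem~\ref{thm:main}. The
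cube gives the same conclusion for $C=0$ in the Gaussian regime.

The gamma law also shows that the cost must differ from $I$ at short
distances. Let $\mu$ be the image of $\nu$ under $x\mapsto(1+h)x$, with
$h\to0$. Then $H(\mu|\nu)\sim\alpha h^2/2$. This map is optimal for convex
costs, and has mean squared displacement $\alpha(\alpha+1)h^2$. So a convex
cost equivalent to $r^2/2a$ near $0$ is possible only if
$a\geq\alpha+1=D^2+C^2$, whereas $I(r)\sim r^2/2D^2$.

This last argument says nothing when $C=0$. For reversible walks with $C=0$,
we do not know whether the optimal constant is valid at all distances above
the step size, that is, whether the cost $(1-\eps)I((r-Ks)_+)$ can be used.

\paragraph{Proof.}
We prove~\eqref{eq:dual}, first for functions with a small range. Fix
$\eta=10^{-4}$.

\begin{lem}\label{lem:small}
If $K$ is larger than a universal constant, then in both cases of
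Theorem~\ref{thm:main}, every admissible pair $(g,f)$ with values in
$[-2\eta,2\eta]$ satisfies
\[
\Var g\leq128\,\eta\int(f-g).
\]
\end{lem}

\begin{proof}[Proof in case (i)]
Put $a=1/(KL^2)$, with $K\geq10$. Then
\[
g(x)-f(y)\leq a\,(d(x,y)-5s)_+^2\qquad\text{for all }x,y.
\]
Indeed, the right side is at least $c(d(x,y))$ if $d(x,y)\leq KL$, and at
least $1$ otherwise. We insert between $g$ and $f$ a function whose slope is
controlled by $f-g$. Set
\[
h_r(x)=\sup_z\big\{g(z)-2a\,(d(x,z)-r)_+^2\big\},\qquad
u=\frac1s\int_s^{2s}h_r\dd r .
\]
The function $h_r$ is non-decreasing in $r$, and $h_r(x)\leq
h_{r+d(x,x')}(x')$. For $0\leq r\leq5s$ we have $g\leq h_r\leq f$, so $g\leq
u\leq f$. If $x,x'\in B(y,s)$ and $\delta=d(x,x')\leq2s$, then
\begin{align*}
u(x)-u(x')&\leq\frac1s\int_s^{2s}(h_{r+\delta}-h_r)(x')\dd r
=\frac1s\int_0^\delta(h_{2s+r}-h_{s+r})(x')\dd r\\
&\leq\frac\delta s\,(h_{4s}-h_s)(x')\leq\frac\delta s\,(h_{5s}-h_0)(y).
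\end{align*}

To estimate the last term, fix $z$ and put $b=(d(y,z)-5s)_+$ and
$E=g(z)-2ab^2-h_0(y)$. From $h_0(y)\geq g(z)-2a(b+5s)^2$ we get
$E\leq20asb+50as^2$. From $f(y)\geq g(z)-ab^2$ and $h_0\geq g$ we get
$E+ab^2\leq(f-g)(y)$. If $E>0$, it follows that
\[
E^2\leq20asbE+50as^2E\leq\tfrac12E^2+200as^2(ab^2+E),
\]
so $E^2\leq400as^2(f-g)(y)$. The supremum of $E$ over $z$ is
$(h_{5s}-h_0)(y)$. Hence $20\sqrt{a(f-g)}$ is a slope bound for $u$.

By Proposition~\ref{prop:poincare} and the inequality
$(u-g)^2\leq4\eta(f-g)$,
\[
\Var g\leq2\Var u+2\int(u-g)^2
\leq\Big(\frac{4\cdot10^6}K+8\eta\Big)\int(f-g),
\]
which is enough for large $K$.
\end{proof}

\begin{proof}[Proof in case (ii)]
Take $K\geq\eta^{-2}$. Subtract a median of $g$ from both functions, so that
$0$ is a median of $g$ and $|g|\leq4\eta$. Note that $\gamma(8L)\geq1/4$.
For $|t|\leq4\eta$, let $r_t$ be the smallest $r\in[8s,8L]$ with
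$\gamma(r)\geq|t|/(16\eta)$. If $r_t=8s$ then $c(r_t)=0$. Otherwise
$\gamma(r_t)=|t|/(16\eta)$, and
\[
c(r_t)=c_0(r_t)\leq\frac1K\,\e^{-KD^2/r_t^2}\leq\frac4K\,\gamma(r_t)^2\leq
t^2 .
\]
So $f>t-t^2$ at all points at distance less than $r_t$ from $\{g>t\}$. Put
$b(t)=\min(\nu(g>t),\nu(g\leq t))$. Proposition~\ref{prop:short} gives
\[
\nu(f>t-t^2)\geq\nu(g>t)+\frac{|t|}{16\eta}\,b(t).
\]
Multiply by $1-2t\geq1/2$ and integrate over $|t|\leq4\eta$. Since $f\geq
g\geq-4\eta$, and since $\int|t|\,b(t)\dd t=\frac12\int g^2$, we obtain
\[
\int f\geq\int(g-g^2)+\frac1{64\eta}\int g^2
\geq\int g+\frac1{128\eta}\int g^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K\geq1/\eta$, so that $c_0\leq\eta$. Put $J(r)=I((r-KL/2)_+)$ and
$c_1=c_0+(1-\eps/2)J$. Then $c_1\geq c$. Lemma~\ref{lem:I} with
$\theta=\eps/2$ gives
\begin{equation}\label{eq:triangle}
c(r+r')\leq c_1(r)+\eta+\frac2\eps J(r').
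\end{equation}

Let $(g,f)$ be a continuous admissible pair, and define
\[
u(y)=\sup_x\{g(x)-c_1(d(x,y))\}.
\]
This function is lower semicontinuous, and $g\leq u\leq f$. By its
definition and by~\eqref{eq:triangle}, for all $x,y$,
\begin{equation}\label{eq:sandwich}
\begin{aligned}
g(x)&\leq u(y)+\eta+(1-\eps/2)J(d(x,y)),\\
f(y)&\geq u(x)-\eta-(2/\eps)J(d(x,y)).
\end{aligned}
\end{equation}
Adding a constant to all three functions, we may assume that $0$ is a median
of $u$.

Let $\bar g\leq\bar u\leq\bar f$ be their truncations to $[-2\eta,2\eta]$,
and put $\Delta=\int(\bar f-\bar g)$. Using $\ln z\leq z-1$, and
$\e^z-1\leq z+z^2$ for $|z|\leq1$, we have
\begin{equation}\label{eq:split}
\ln\int\e^g-\int f\leq-\Delta+\int\bar g^2+\int(\e^g-\e^{2\eta})_+
+\int(-2\eta-f)_+ .
\end{equation}
We show that the three integrals on the right add up to at most $\Delta$.

The pair $(\bar g,\bar f)$ is admissible, so $\Var\bar g\leq128\eta\Delta$
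by Lemma~\ref{lem:small}. Also $\int(\bar u-\bar g)^2\leq4\eta\Delta$. Hence
$\Var\bar u\leq264\eta\Delta$, and $\int\bar u^2\leq528\eta\Delta$
by~\eqref{eq:median}. Consequently
\begin{equation}\label{eq:middle}
\int\bar g^2\leq1064\,\eta\Delta\leq\frac\Delta2,\qquad
\nu(|u|>\eta)\leq\frac{528}\eta\,\Delta .
\end{equation}

For a Borel set $B$ with $\nu(B)\geq1/2$, put
$\Phi(B)=\int(\e^{(1-\eps/2)J(d_B)}-1)$. Take $K$ so large that
Theorem~\ref{thm:rel} holds with $\eps/4$ in place of $\eps$ for all $r\geq
KL/2$. Since $I$ is superadditive, for $t>0$ we then have
\[
\nu(J(d_B)>t)\leq\nu(X\setminus B)\,\e^{-(1-\eps/4)(t+I(KL/2))}.
\]
Multiply by $\e^{(1-\eps/2)t}$ and integrate over $t$. As $I(KL/2)\geq
K/2-1$, we get
\[
\Phi(B)\leq\delta_K\,\nu(X\setminus B),\qquad
\delta_K=\frac4\eps\,\e^{-\frac34(K/2-1)} .
\]

The sets $B=\{u\leq\eta\}$ and $B'=\{u\geq-\eta\}$ have measure at least
$1/2$. By~\eqref{eq:sandwich},
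\[
g\leq2\eta+(1-\eps/2)J(d_B),\qquad f\geq-2\eta-(2/\eps)J(d_{B'}).
\]
Since $z\leq2(\e^{(1-\eps/2)z}-1)$ for $z\geq0$, the last two integrals
in~\eqref{eq:split} add up to at most
\[
\e^{2\eta}\Phi(B)+\frac4\eps\Phi(B')\leq\frac4\eps\,\delta_K\,\nu(|u|>\eta).
\]
By~\eqref{eq:middle}, this is at most $\Delta/2$ once $K$ is large enough in
terms of $\eps$. So~\eqref{eq:split} is non-positive, which
proves~\eqref{eq:dual}.
\end{proof}

\section{Non-reversible walks}\label{sec:nonrev}

We now show that the cost in case (ii) of Theorem~\ref{thm:main} cannot be
made quadratic, and that the theorem fails if neither hypothesis is made.

\begin{thm}\label{thm:counter}
Let $n\geq6$ and $T\geq3n^2$ be integers, and put $r=n/12$.
\begin{itemize}
\item[(a)] There is a positively curved random walk on a finite space, with
parameters $D^2=T$, $C=0$, $s=2$, for which the Talagrand inequality with
cost $c$ implies
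\[
c(r)\leq72\exp\Big(-\frac{D^2}{72r^2}\Big).
\]
\item[(b)] If $T\geq24n^2$, there is a positively curved random walk on a
compact space, with parameters $D^2=108$, $C=3$, $s=7$, for which the
Talagrand inequality with cost $c$ implies
\[
c(r)\leq72\exp\Big(-\frac{T}{4n^2}\Big).
\]
\end{itemize}
In particular, zero is the only cost that is valid for all positively curved
walks with the parameters in \emph{(b)}.
\end{thm}

The walks describe a population of $n$ individuals who copy one another at
random, as in Moran's model, and who remember their ancestry for $T$ steps.
A step changes few individuals at random. Yet a mutation that occurred $T$
steps ago is now almost always carried by everyone or by no one. This
creates a gap of width about $n$ in the invariant distribution.

\begin{proof}
Let $Y$ be the set of $0$--$1$ matrices $y=(y_{i,t})$, with $1\leq i\leq n$
and $0\leq t\leq T$. Put $\theta=1-1/T$, so that $\theta^T\geq1/4$, and
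\[
d_Y(y,y')=\sum_{i=1}^n\ \max_t\,\theta^t\,|y_{i,t}-y'_{i,t}| .
\]
Each row contributes at most $1$. We use two operations on $Y$.

A \emph{copy} chooses $(i,j)$ uniformly in $\{1,\dots,n\}^2$ and overwrites
row $i$ with row $j$. If the same $(i,j)$ is used for two matrices, their
expected distance is unchanged, because the $i$-th term of the sum is
replaced with the $j$-th.

A \emph{shift} discards column $T$, moves each other column from position
$t$ to $t+1$, and inserts a new column in position $0$. The new column will
be either $0$ or $e_1=(1,0,\dots,0)$. Shifting two matrices with the same
new column multiplies their distance by at most $\theta$. Using different
new columns adds at most $1$ to this bound.

A copy changes the number $z$ of ones in a given column by $+1$ or $-1$,
each with probability $z(n-z)/n^2$. So it preserves the expectation of $z$,
and multiplies that of $z(n-z)$ by $1-2/n^2$.

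Let $Z$ be the number of ones in column $T$. This function is
$4$-Lipschitz. For each of the two walks we shall prove that, under $\nu$,
\begin{equation}\label{eq:hetero}
0<\E Z\leq1,\qquad\E[Z(n-Z)]\leq\zeta n\,\E Z,
\end{equation}
for some $\zeta\leq\e^{-6}$. Let us first draw the conclusion. Put
$A=\{Z\geq2n/3\}$ and $A'=\{Z>n/3\}$. The distance from $A$ to the
complement of $A'$ is at least $r$, and $\nu(A')\leq3/n\leq1/2$. On
$A'\setminus A$ we have $Z(n-Z)\geq2n^2/9$, and everywhere $Z\leq
n\one_A+3Z(n-Z)/n$. So~\eqref{eq:hetero} gives
\[
\nu(A'\setminus A)\leq\frac{9\zeta}{2n}\,\E Z,\qquad
\nu(A)\geq\frac{1-3\zeta}n\,\E Z\geq\frac{\E Z}{2n}.
\]
By Lemma~\ref{lem:gaps}, $\min(c(r),1)\leq72\zeta<1$, and so
$c(r)\leq72\zeta$.

\medskip
(a) Take $X=Y$. A step consists of a copy followed by a shift that inserts
$e_1$. Using the same $(i,j)$ for two starting points shows that the
curvature is at least $\kappa=1/T$. Two outcomes of a step differ in at most
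two rows. So we can take $s=2$, and $v\leq1\leq\bk T$. Under $\nu$, the last
column is obtained from $e_1$ by $T$ independent copies.
Hence~\eqref{eq:hetero} holds with $\zeta=\e^{-2T/n^2}=\e^{-D^2/72r^2}$.

\medskip
(b) We add a variable that controls both the mutations and the speed of
copying, so that mutations occur only when copying is unusually fast. Take
$X=[0,T]\times Y$, with distance $4|k-k'|+d_Y(y,y')$. From $(k,y)$, a step
consists of the following independent moves.
\begin{itemize}
\item With probability $k/T$, apply a copy to $y$.
\item Then apply a shift, inserting $e_1$ with probability $(k-T/2)_+/T$ and
$0$ otherwise.
\item Replace $k$ with $\theta k+\xi$, where $\xi=1$ with probability $1/T$
and $\xi=0$ otherwise.
\end{itemize}

Couple two steps with the same $(i,j)$ and $\xi$, and couple each of the
other two coins so that it differs with probability at most $|k-k'|/T$. Each
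disagreement adds at most $1$ to the distance. So the expected new distance
is at most
\[
\theta\,d_Y(y,y')+(4\theta+2/T)\,|k-k'| ,
\]
and the curvature is at least $\kappa=1/2T$.

Two outcomes of a step differ in at most three rows and in $\xi$, so we can
take $s=7$. Compare an outcome with the one that has no copy, new column $0$
and $\xi=0$. Their distance is at most
$\one_{\text{copy}}+\one_{e_1}+4\xi$. Hence
\[
v(k,y)\leq3(2k+16)/T=\kappa\rho\leq\bk\rho,\qquad\text{where }\rho=12k+96 .
\]
The function $\rho$ is $3$-Lipschitz. By stationarity $\E k=1$, so
$D^2=108$.

Finally, run the stationary walk and condition on the trajectory $(k_t)$ of
its first coordinate. The column inserted at the step from time $0$ to time
$1$ is the last column at time $T+1$. So $\E Z=\E(k_0-T/2)_+/T$. This is at
most $1$, and it is positive because a long run of $\xi=1$ brings $k$ above
$T/2$. If the inserted column is not zero, then $k_0>T/2$, so
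$k_t\geq\theta^Tk_0\geq T/8$ for $1\leq t\leq T$. Each of the next $T$ steps
then multiplies the expectation of $z(n-z)$ by
$1-2k_t/(Tn^2)\leq1-1/(4n^2)$. So~\eqref{eq:hetero} holds with
$\zeta=\e^{-T/4n^2}$.

For the last assertion, let $T\to\infty$ with $n$ fixed. This gives
$c(n/12)=0$ for every $n\geq6$.
\end{proof}

\begin{rem}
In (b), the set $B=X\setminus A'$ has measure at least $1/2$ and satisfies
$\nu(d_B\geq r)\geq\nu(X\setminus B)/(1+9\zeta)$. So
Theorem~\ref{thm:rel} also fails without its extra hypothesis, although
Theorem~\ref{thm:tail} holds.
\end{rem}

\begin{thebibliography}{GLWW09}

\bibitem[Ben62]{Ben62} G.~Bennett, \emph{Probability inequalities for the
sum of independent random variables}, J.\ Amer.\ Statist.\
Assoc.~\textbf{57} (1962), 33--45.

\bibitem[BGL01]{BGL01} S.~Bobkov, I.~Gentil, M.~Ledoux,
\emph{Hypercontractivity of Hamilton--Jacobi equations}, J.\ Math.\ Pures
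Appl.~\textbf{80} (2001), 669--696.

\bibitem[DGW04]{DGW04} H.~Djellout, A.~Guillin, L.~Wu, \emph{Transportation
cost-information inequalities and applications to random dynamical systems
and diffusions}, Ann.\ Probab.~\textbf{32} (2004), 2702--2732.

\bibitem[ELL17]{ELL17} R.~Eldan, J.~R.~Lee, J.~Lehec,
\emph{Transport-entropy inequalities and curvature in discrete-space Markov
chains}, in \emph{A journey through discrete mathematics}, Springer (2017),
391--406.

\bibitem[FS18]{FS18} M.~Fathi, Y.~Shu, \emph{Curvature and transport
inequalities for Markov chains in discrete spaces}, Bernoulli~\textbf{24}
(2018), 672--698.

\bibitem[Goz09]{Goz09} N.~Gozlan, \emph{A characterization of dimension free
concentration in terms of transportation inequalities}, Ann.\
Probab.~\textbf{37} (2009), 2480--2498.

\bibitem[Goz12]{Goz12} N.~Gozlan, \emph{Transport-entropy inequalities on
the line}, Electron.\ J.\ Probab.~\textbf{17} (2012),
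\texttt{arXiv:1203.0326}.

\bibitem[GL10]{GL10} N.~Gozlan, C.~L\'eonard, \emph{Transport inequalities.
A survey}, Markov Process.\ Related Fields~\textbf{16} (2010), 635--736.

\bibitem[GRS11]{GRS11} N.~Gozlan, C.~Roberto, P.-M.~Samson, \emph{A new
characterization of Talagrand's transport-entropy inequalities and
applications}, Ann.\ Probab.~\textbf{39} (2011), 857--880.

\bibitem[GLWW09]{GLWW09} A.~Guillin, C.~L\'eonard, F.-Y.~Wang, L.~Wu,
\emph{Transportation-information inequalities for Markov processes (II):
relations with other functional inequalities}, \texttt{arXiv:0902.2101}.

\bibitem[Jou09]{Jou09} A.~Joulin, \emph{A new Poisson-type deviation
inequality for Markov jump processes with positive Wasserstein curvature},
Bernoulli~\textbf{15} (2009), 532--549.

\bibitem[JO10]{JO10} A.~Joulin, Y.~Ollivier, \emph{Curvature, concentration
and error estimates for Markov chain Monte Carlo}, Ann.\
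Probab.~\textbf{38} (2010), 2418--2442.

\bibitem[Mor58]{Mor58} P.~A.~P.~Moran, \emph{Random processes in genetics},
Proc.\ Cambridge Philos.\ Soc.~\textbf{54} (1958), 60--71.

\bibitem[M\"un23]{Mun23} F.~M\"unch, \emph{Ollivier curvature, isoperimetry,
concentration, and log-Sobolev inequality}, \texttt{arXiv:2309.06493}.

\bibitem[Oll09]{Oll09} Y.~Ollivier, \emph{Ricci curvature of Markov chains
on metric spaces}, J.\ Funct.\ Anal.~\textbf{256} (2009), 810--864.
Statement numbers refer to the 2007 preprint \texttt{arXiv:math/0701886}.

\bibitem[Oll10]{Oll10} Y.~Ollivier, \emph{A survey of Ricci curvature for
metric spaces and Markov chains}, in \emph{Probabilistic approach to
geometry}, Adv.\ Stud.\ Pure Math.~\textbf{57} (2010), 343--381.

\bibitem[OV00]{OV00} F.~Otto, C.~Villani, \emph{Generalization of an
inequality by Talagrand and links with the logarithmic Sobolev inequality},
J.\ Funct.\ Anal.~\textbf{173} (2000), 361--400.

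\bibitem[Ped26]{Ped26} F.~Pedrotti, \emph{Entropy-Wasserstein
regularization, defective local concentration and a cutoff criterion beyond
non-negative curvature}, \texttt{arXiv:2601.13259}.

\bibitem[Sam22]{Sam22} P.-M.~Samson, \emph{Entropic curvature on graphs
along Schr\"odinger bridges at zero temperature}, Probab.\ Theory Related
Fields~\textbf{184} (2022), 859--937.

\bibitem[Tal96]{Tal96} M.~Talagrand, \emph{Transportation cost for Gaussian
and other product measures}, Geom.\ Funct.\ Anal.~\textbf{6} (1996),
587--600.

\bibitem[Vil09]{Vil09} C.~Villani, \emph{Optimal transport, old and new},
Grundlehren der mathematischen Wissenschaften~\textbf{338}, Springer (2009).

\end{thebibliography}
\end{document}
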